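# A Short Proof of the Separator Theorem behind the Weak Square-Root Phenomenon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marin and Watrigant proved that every intersection graph of $n$ similarly sized fat objects in $\mathbb R^d$ has a set of $O(n^{1-1/(d+1)})$ vertices whose deletion leaves components of independence number $O(n^{1-1/(d+1)})$. We prove this theorem, with the same constants, in two paragraphs. We delete the objects cut by one shifted grid and count the lattice points in a tile. The argument also partitions each component into few cliques. We then give short proofs of their algorithms and lower bounds for 2-Subcoloring and Two Sets Cut-Uncut on these graphs.

## 1 Introduction

Under the Exponential Time Hypothesis (ETH), many graph problems need exponential time in general, yet become subexponential on graphs with a geometric representation. A central example is the following class. A family of objects in $\mathbb R^d$ is *similarly sized $\beta$-fat* if each object contains an *inner ball* of diameter $1$ and lies in an *outer ball* of diameter $\beta$. On the intersection graphs of such families, de Berg et al. [3] solved many classical problems in time $2^{O(n^{1-1/d})}$.

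Marin and Watrigant [13] found problems for which the right exponent is $1-1/(d+1)$ instead, and named this the *weak square-root phenomenon*. Their main structural result is the following.

**Theorem 1** (Marin and Watrigant [13]). *Fix $d\ge 2$ and $\beta\ge 1$. If $G$ is the intersection graph of $n$ similarly sized $\beta$-fat objects in $\mathbb R^d$, then some set $S\subseteq V(G)$ satisfies*

- *$|S|\le d\,n^{1-1/(d+1)}$, and*
- *$\alpha(G[C])\le(2\beta d)^d\,n^{1-1/(d+1)}$ for every connected component $C$ of $G-S$.*

*Given the geometric representation, $S$ can be found in polynomial time.*

The purpose of this paper is to give a simpler proof of Theorem 1. It is contained in Section 3.1 and uses no other result.

**One grid and one lattice.** The only proof we know of, that of [13], selects a family of slabs in each direction. It then follows the centers of the objects through a component to confine them to a cube, enlarges the cube, and packs balls into it by volume. We instead partition space into tiles and delete the objects that do not fit in a tile. Confinement then needs no argument, and rounding to a lattice replaces the volume estimate.

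Both proofs rest on the shifting technique of Hochbaum and Maass [9] and Baker [1], and we claim no new principle. Shifting along the diagonal, so that an object spoils at most $d$ shifts, is an idea of Chan [5]. Galby, Munaro and Yang [8] used shifted grids to bound the tree-independence number. Piercing fat objects by a lattice is folklore.

**The two problems.** Theorem 1 was designed for the following problems.

> **2-Subcoloring.** *Input:* a graph $G$. *Output:* whether $V(G)$ has a 2-coloring with no monochromatic induced path on three vertices ($P_3$).

> **Two Sets Cut-Uncut.** *Input:* a graph with edge weights in $\mathbb N$ and disjoint terminal sets $S,T$. *Output:* a minimum-weight *feasible* cut, that is, a partition $(A,B)$ of $V(G)$ with $S$ inside one component of $G[A]$ and $T$ inside one component of $G[B]$.

Section 4 recovers the subexponential algorithms of [13]. It needs neither of the two dynamic programs used there, nor the results imported there from [3] and [11].

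**Lower bounds.** Section 5 recovers the matching lower bounds. We keep the reduction strategy of [13], but choose a tree that makes the geometric realization short. Sections 4 and 5 play no role in the proof of Theorem 1.

## 2 Preliminaries

**Graph notations.** We write $\alpha(G)$ for the independence number of $G$. In a 2-subcoloring, each monochromatic component is a clique, called a *cluster*.

**Geometric notations.** Balls are closed, and $e_1,\dots,e_d$ is the standard basis. Objects need not be convex or connected, and we identify them with vertices. A geometric representation provides the inner and outer balls; Theorem 1 uses only the outer balls as input. Throughout, $\Lambda$ is the lattice $\frac1{\sqrt d}\mathbb Z^d$.

## 3 Separator theorem

### 3.1 The proof

*Proof of Theorem 1.* Let $\rho=n^{1/(d+1)}$ and $p=\lceil\rho\rceil\le2\rho$. For $0\le i<p$, partition $\mathbb R^d$ into the *tiles*
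$$\beta(i,\dots,i)+\beta p\,\bigl(z+[0,1)^d\bigr),\qquad z\in\mathbb Z^d,$$
and let $S_i$ be the set of objects whose outer ball does not lie in a single tile. On each axis an outer ball projects to an interval $[a,a+\beta]$, and $(a,a+\beta]$ contains exactly one multiple $\beta m$ of $\beta$. The tiling splits the ball along this axis only if $i\equiv m\pmod p$. So each object belongs to at most $d$ of the $p$ sets $S_i$, and the smallest of them, $S$, has size at most $dn/p\le d\rho^d$. We find it in polynomial time by trying every $i$.

Tiles are disjoint, so each component $C$ of $G-S$ lies in one tile. Every object contains a point of $\Lambda$, because rounding the center of its inner ball to $\Lambda$ moves it by at most $\sqrt d\cdot\frac1{2\sqrt d}=\frac12$. Disjoint objects contain different points, so $\alpha(G[C])$ is at most the number of points of $\Lambda$ in a tile. This number is at most
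$$\bigl\lceil\beta p\sqrt d\,\bigr\rceil^d\le\bigl((2\sqrt d+1)\beta\rho\bigr)^d\le(2\beta d)^d\rho^d .$$
As $\rho^d=n^{1-1/(d+1)}$, the theorem follows. ∎

### 3.2 What else the proof gives

Assign to each object $v$ a point $z_v\in\Lambda\cap v$. Objects with the same point form a clique. Hence the objects in each tile split into at most $\bigl((2\sqrt d+1)\beta\bigr)^dn^{1-1/(d+1)}$ explicit cliques, which is stronger than the bound on $\alpha$.

Following [13], let $\alpha\text{-mod}(G)$ be the least $k$ such that deleting some set of at most $k$ vertices, a *modulator*, leaves components of independence number at most $k$. Theorem 1 gives $\alpha\text{-mod}(G)=O(n^{1-1/(d+1)})$.

## 4 Examples of applications

### 4.1 2-Subcoloring

We name the clusters with constantly many labels, so that all constraints involve only two vertices. The final reduction to 2-SAT is in the spirit of Kanj et al. [11].

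**Theorem 2** ([13]). *For fixed $d\ge2$ and $\beta\ge1$, 2-Subcoloring can be solved in time $2^{O(n^{1-1/(d+1)})}$ on intersection graphs of similarly sized $\beta$-fat objects in $\mathbb R^d$, given the representation.*

*Proof.* Let $k=n^{1-1/(d+1)}$. Fix an integer $M>5\beta\sqrt d$, and let $\Gamma=\Lambda/M\Lambda$, a set of constant size. Call two distinct vertices *close* if their distance in $G$ is at most $2$. A *labeling* gives each vertex a color in $\{0,1\}$ and a label in $\Gamma$. It is *valid* if any two close vertices of the same color are adjacent exactly when their labels agree.

A valid labeling has no monochromatic induced $P_3$: the two edges would force the two ends to have equal labels. Conversely, given a 2-subcoloring, choose a representative $u$ in each cluster and label the whole cluster with the class of $z_u$. Suppose two close vertices have the same color and are not adjacent. Their representatives $u,v$ are then disjoint objects, joined by a path of at most five objects. So $0<\|z_u-z_v\|\le5\beta$, and the labels differ. It therefore suffices to search for a valid labeling.

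Apply Section 3.1 to the outer balls with their radii doubled. Doubled balls of close vertices intersect. We obtain a set $S$ of size $O(k)$ such that close vertices outside $S$ lie in the same tile. The objects of each tile form $O(k)$ cliques of $G$, according to their points $z_v$.

Enumerate the $2^{O(k)}$ labelings of $S$ that satisfy the constraints within $S$. For each of them, the nonempty tiles can be treated independently. A valid labeling uses at most one label per color on a clique, so we enumerate these two labels for every clique of the tile, in $2^{O(k)}$ ways. Only the color of each vertex remains to be chosen, and each constraint involves at most two such choices. This is an instance of 2-SAT, which is solvable in polynomial time. ∎

### 4.2 Two Sets Cut-Uncut

As in Bentert et al. [2], we guess vertices that certify connectivity and finish with a minimum cut. The greedy connected dominating set of Duchet and Meyniel [7] keeps the certificate small without any geometry.

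**Theorem 3.** *Two Sets Cut-Uncut can be solved in time $n^{O(k)}$ on every graph with $\alpha\text{-mod}(G)=k$. In particular, it can be solved in time $2^{O(n^{1-1/(d+1)}\log n)}$ on the graphs of Theorem 1.*

*Proof.* Find $k$ and a modulator $X$ by exhaustive search, in time $n^{O(k)}$. The problem is trivial if $S$ or $T$ is empty, so fix $s\in S$ and $t\in T$.

Consider a cut $(A,B)$ with $S\subseteq A$ and $T\subseteq B$. A *ranking* of it is a map $V(G)\to\{0,\dots,n,\infty\}$ with the following property. Every vertex other than $s,t$ that is a terminal or has finite rank has a *parent*, meaning a neighbor of smaller rank on its own side. Following parents leads from each terminal to $s$ or $t$, so a cut with a ranking is feasible.

**Claim 4.** *Every feasible cut has a ranking in which each component $C$ of $G-X$ has at most $6k$ vertices of finite rank.*

*Proof of the claim.* Work in the component of $G[A]$ containing $S$, and start with $W=\{s\}$. While $W$ does not dominate this component, take a path $wuv$ in it with $w\in W$ and $v$ at distance two from $W$. Append $u$ and then $v$ to $W$.

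The vertex $s$ and the vertices $v$ form an independent set, so at most $k$ of them lie in $C$. If $u\in C$ then $v\in C\cup X$, so at most $2k$ of the vertices $u$ lie in $C$. Rank $W$ in order of insertion, do the same in $B$, and give all other vertices rank $\infty$. ◁

The algorithm enumerates the sides and ranks of the vertices of $X$. For each of them that needs a parent, it also enumerates a parent, with its side and rank. There are $n^{O(k)}$ choices, and inconsistent ones are discarded.

Each component $C$ is then treated independently. Enumerate its at most $6k$ vertices of finite rank, with their sides and ranks, consistently with the earlier choices and the terminals. We can now check that the vertices of $C$ have the required parents, since their neighbors lie in $C\cup X$. The sides of the remaining non-terminal vertices are unconstrained, and a minimum cut in $G[C\cup X]$ chooses them optimally. Keep the cheapest outcome for each $C$, and return the cheapest combined cut.

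Every cut produced has a ranking, so it is feasible. By Claim 4, the one returned is optimal. ∎

## 5 Matching lower bounds

**Theorem 5** ([13]). *Assuming ETH, neither problem can be solved in time $2^{o(n^{1-1/(d+1)})}$ on intersection graphs of similarly sized fat objects in the plane ($d=2$), or on unit ball graphs in $\mathbb R^d$ for any fixed $d\ge3$.*

### 5.1 Overview

We reduce from Monotone Not-All-Equal-3-SAT. An instance has $m\ge2$ clauses, each consisting of three distinct variables among $1,\dots,N$, and every variable occurs. It is *satisfiable* if some Boolean assignment is nonconstant on every clause. Under ETH, this cannot be decided in time $2^{o(m)}$ [6, 10].

The shallow tree, the cliques joined by matchings and the clause gadgets are adapted from [12, 13]. We use a comb-shaped tree, one clique per node, and no consistency gadget.

**The tree.** Give the clauses distinct points $y\in\{6,12,\dots,6\lceil m^{1/d}\rceil\}^d$. For each, walk from the origin to $y$ in unit steps, raising the coordinates in the order $x_d,x_{d-1},\dots,x_1$. Then take two more steps in direction $e_2$, ending at the *leaf* $\ell=y+2e_2$. The walks form a tree $R$ of depth $O(m^{1/d})$, rooted at the origin, with the following properties.

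1. Nonadjacent nodes are at distance at least $\sqrt2$. Indeed, two nodes at distance $1$ lie on a common edge of the grid $6\mathbb Z^d$, and $R$ uses all of that edge or just its first two steps.
2. Every node other than $\ell$ is at distance at least $2$ from $\ell+e_2$. Indeed, every node is a leaf, has $x_1=0$, or has $x_2\equiv0$ or $1\pmod 6$.
3. If $d\ge3$, all edges off the $x_d$-axis are orthogonal to $e_d$, and those leaving that axis have direction $e_{d-1}$.

**The graph.** For a node $t$, let $L_t$ be the set of variables of the clauses whose walks visit $t$. Create a clique $K_t=\{(t,i):i\in L_t\}$, and call $(t,i)$ a *copy* of $i$. If $t$ is a child of $s$, add the *matching edges* $(s,i)(t,i)$ for $i\in L_t$. The copies of each variable are thus connected to its copy at the root.

We add a gadget of constant size at each leaf. The total number of vertices is then $n=O(m^{1+1/d})$, so $n^{1-1/(d+1)}=O(m)$. To prove Theorem 5, it remains to check the gadgets and to realize the graphs geometrically.

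### 5.2 The clause gadgets

Let $i_1<i_2<i_3$ be the variables at a leaf $\ell$.

**2-Subcoloring.** Add a path $a_1a_2a_3$ and join each $a_h$ to $(\ell,i_h)$.

In a 2-subcoloring, every matching edge is bichromatic. Indeed, if $(s,i)$ and $(t,i)$ both had color $0$, all other vertices of $K_s\cup K_t$ would have color $1$. Two further variables $j,j'\in L_t$ would then give the monochromatic induced path $(s,j),(t,j),(t,j')$.

So the colors at the root define an assignment that reaches every leaf, up to complementation. If it were constant on a clause, then $K_\ell$ would be monochromatic. All of $a_1,a_2,a_3$ would be forced to take the other color, which is impossible.

Conversely, given a satisfying assignment, color the root clique accordingly, and alternate colors along matching edges and along the edges $a_h(\ell,i_h)$. Monochromatic edges then lie within the cliques $K_t$ or the gadget paths, and no gadget path is monochromatic. This is a 2-subcoloring.

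**Two Sets Cut-Uncut.** Add adjacent terminals $b\in S$ and $b'\in T$, both joined to all of $K_\ell$. Give matching edges weight $1$ and all other edges weight $0$.

A cut has weight $0$ exactly when the copies of each variable stay together, so such a cut encodes an assignment. If the cut is feasible, both $b$ and $b'$ have a neighbor in $K_\ell$ on their own side, so the clause is satisfied. Conversely, under a satisfying assignment, each terminal reaches the root clique through the copies of a variable on its side. The corresponding cut is therefore feasible.

### 5.3 Geometric representations

**Unit balls for $d\ge3$.** We place centers so that adjacency means distance at most $1$. As in [13], which credits [4], we spread some cliques along a circular arc. Here this is needed on one axis only.

Choose distinct rational unit vectors $w_1,\dots,w_N$ in the span of $e_1$ and $e_{d-1}$, all within $1/20$ of $e_{d-1}$. The rational parametrization of the circle gives such vectors with $O(\log N)$ bits. Choose $\varepsilon>0$ with $N\varepsilon\le1/20$ and $2N\varepsilon<\min_{i\ne j}\|w_i-w_j\|^2$. Place $(t,i)$ at
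$$t+i\varepsilon e_d+\begin{cases}e_{d-1}-w_i&\text{if $t$ is on the $x_d$-axis},\\0&\text{otherwise}.\end{cases}$$
This point is within $1/10$ of $t$. So each $K_t$ is a clique, and by property 1 there are no edges between copies at nonadjacent nodes.

Let $t$ be a child of $s$, and consider the vector from $(s,i)$ to $(t,j)$.

- If $t$ is off the axis, property 3 shows that this vector is $(j-i)\varepsilon e_d$ plus a unit vector orthogonal to $e_d$. Its squared length is $1+(j-i)^2\varepsilon^2$.
- If $t$ is on the axis, its squared length is $(1+(j-i)\varepsilon)^2+\|w_i-w_j\|^2$.

In both cases the length is $1$ if $i=j$ and exceeds $1$ otherwise.

For the gadgets, let $u_2=e_2$ and $u_1,u_3=\frac45e_2\mp\frac35e_1$, and place $a_h$ at $\ell+i_h\varepsilon e_d+u_h$. By the first computation above, its only neighbor in $K_\ell$ is $(\ell,i_h)$. Since $\|u_1-u_2\|=\|u_2-u_3\|<2/3$ and $\|u_1-u_3\|=6/5$, the vertices $a_1,a_2,a_3$ induce the required path. For the other problem, place $b$ and $b'$ at $\ell+\frac12e_2$ and $\ell+\frac13e_2$. All gadget centers are within $3/4$ of $\ell+e_2$. By property 2 and the spacing of the leaves, they create no further edges.

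**Fat polygons for $d=2$.** Let $\varepsilon=1/(20N)$, and give each point of $\mathbb Z^2$ the unit square centered at it. For each child $t$ of a node $s$ and each $i\in L_t$, mark a *contact point* of $i$ on the common side of their squares, at offset $i\varepsilon$ from its midpoint. At a leaf $\ell$, also mark $c_i=\ell+\frac12e_2+i\varepsilon e_1$ for $i\in L_\ell$.

Represent $(t,i)$ by the convex hull of the axis-parallel square of side $1/4$ centered at $t$ and the contact points of $i$ on the unit square of $t$. This polygon meets the boundary of the unit square only in those points. We thus obtain exactly the cliques and the matching edges.

The gadget occupies the unit square of $\ell+e_2$, which is unused. Let $D_1,D_3$ be the axis-parallel squares of side $1/4$ centered at $\ell+e_2\mp\frac14e_1$, and take
$$a_1=\operatorname{conv}(D_1,c_{i_1}),\qquad a_2=\operatorname{conv}(D_1,D_3,c_{i_2}),\qquad a_3=\operatorname{conv}(D_3,c_{i_3}).$$
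The vertical line through $c_{i_2}$ strictly separates $a_1$ from $a_3$, while $a_2$ meets both. For the other problem, take $b$ and $b'$ to be the convex hulls of $\{c_{i_1},c_{i_2},c_{i_3}\}$ with $D_1$ and with $D_3$, respectively.

Each polygon contains a square of side $1/4$ and lies in a unit square. After scaling by $4$, the family is similarly sized $6$-fat. This completes the proof of Theorem 5. ∎

## 6 Conclusion and further directions

Theorem 1 follows from two counts: an object is cut by at most $d$ diagonal shifts of a grid, and a tile contains few lattice points. We have also reproved the upper and lower bounds that make up the weak square-root phenomenon. We have not revisited the algorithm of [13] for 2-Subcoloring on general graphs with a given modulator.

The open problems of [13] are not settled here. They concern unit disk graphs, the unweighted version of Two Sets Cut-Uncut, and finding the separator in polynomial time without a representation.
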